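\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm}{Theorem}
\newcommand{\sima}{\mathrel{\overset{\scriptscriptstyle\rm A}{\sim}}}

\begin{document}
\title{Comparability and the uniqueness of non-equilibrium entropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason showed that the entropy of equilibrium states has a unique monotone extension to non-equilibrium states exactly when all states are adiabatically comparable, and they gave four further equivalent conditions. Their proof first constructs, for each state, an optimal equilibrium state from which it can be prepared and an optimal one into which it can be brought. We show that neither is needed. Under the same assumptions, the theorem follows directly from the axioms by one cycle of six short implications, with no preliminary lemma and a single use of the {\it stability} axiom. The equivalence of five of the six conditions is obtained even in situations where the optimal states do not exist.
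\end{abstract}

\section{Introduction}

For a system in equilibrium one number, the entropy, decides which adiabatic changes of state can take place. Away from equilibrium there may be many functions that extend the entropy and never decrease in an adiabatic process, and none of them need decide this question. The main theorem of Lieb and Yngvason in \cite{LY13} (Theorem 4; we use the numbering of the arXiv version) says when the ambiguity is absent: this happens precisely when, of any two states, one can be reached adiabatically from the other.

The proof in \cite{LY13} rests on a proposition about two functions, $S_-$ and $S_+$, defined by a supremum and an infimum over equilibrium states. Its technical core is that both extrema are {\it attained}. For each of them one finds a candidate by continuity, approximates it, adjusts the size of an auxiliary system until an exact adiabatic equivalence results, and passes to the limit. The later treatment by means of entropy meters \cite{LY14} takes the same route, and we know of no other proof. Variants of $S_\pm$ are studied in \cite{W}, and extensions of this type in general resource theories in \cite{GS,GT}.

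The purpose of this note is to remove the attainment step. We apply the stability axiom directly to the two {\it non-equilibrium} states that are to be compared. The equilibrium states through which the process passes may then vary with the size of the auxiliary system, and they need not have a limit. We also derive uniqueness from comparability by confronting two arbitrary extensions with each other. This closes the cycle of implications without the knowledge that $S_-$ and $S_+$ are the smallest and the largest extension.

The theorem and the functions $S_\pm$ are due to Lieb and Yngvason. So are two devices that we keep: a small auxiliary system can make up for a small deficit of entropy, and an equilibrium state of intermediate entropy can exhibit a failure of comparability. What is offered here is a more economical use of these devices.

The next section lists what is assumed about equilibrium states. Section 3 contains the theorem and its proof, followed by the remaining properties of $S_\pm$ and two examples. No result from the literature is used in the proof.

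\section{The entropy of equilibrium states}

We follow the notation of \cite{LY99,LY13}. The symbol $X\prec Y$ means that some adiabatic process leads from $X$ to $Y$. Two states are {\it comparable} if $X\prec Y$ or $Y\prec X$, and {\it adiabatically equivalent}, $X\sima Y$, if both relations hold. The state of two systems placed side by side is written $(X,Y)$, and $\varepsilon Z$ is the copy of an equilibrium state $Z$ scaled by $\varepsilon>0$.

It is a hypothesis of the theorem that the space $\Gamma$ of equilibrium states carries an additive and extensive entropy $S$ that characterizes $\prec$ on $\Gamma$ and on its scaled products, and whose range is connected. The proof needs only the following, where $A,B,Z_0,Z_1\in\Gamma$ and $\varepsilon>0$.
\begin{itemize}
\item[E1] $A\prec B$ if and only if $S(A)\leq S(B)$.
\item[E2] If $S(A)+\varepsilon S(Z_0)\leq S(B)+\varepsilon S(Z_1)$, then $(A,\varepsilon Z_0)\prec(B,\varepsilon Z_1)$.
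\item[E3] The range $S(\Gamma)$ is an interval.
\end{itemize}

\noindent{\bf Remarks}
\medskip

\noindent 1. E3 is not a new assumption. In \cite{LY13} it is deduced, in the proof of Proposition 1(c), from the concavity of $S$ on the open convex set $\Gamma$. In \cite{LY14}, Sect.\ 2, the authors identify it as a hypothesis of the earlier paper.
\medskip

\noindent 2. For the simple systems of \cite{LY13}, Sect.\ 2, and hence for their scaled products, the interval $S(\Gamma)$ is {\it open}. There is no maximum because an irreversible process starts from every state. There is no minimum because a concave function with a minimum on an open convex set is constant. Openness will matter only for the last sentence of the theorem.

\section{Non-equilibrium states}

\subsection{Extensions of the entropy}

Let $\widehat\Gamma\supset\Gamma$ be a larger space of states. The relation $\prec$ is defined on $\widehat\Gamma$ and on compound states, and the assumptions about it are those of \cite{LY13}:
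\begin{itemize}
\item[N1] The relation is reflexive and transitive. It is {\it consistent}: $X_1\prec Y_1$ and $X_2\prec Y_2$ imply $(X_1,X_2)\prec(Y_1,Y_2)$. It is {\it stable}: $X\prec Y$ holds whenever there are $Z_0,Z_1\in\Gamma$ with $(X,\varepsilon Z_0)\prec(Y,\varepsilon Z_1)$ for arbitrarily small $\varepsilon>0$.
\item[N2] Each $X\in\widehat\Gamma$ lies between two equilibrium states, $X'\prec X\prec X''$.
\end{itemize}
Below, $X'$ and $X''$ stand for {\it any} states as in N2. They are not supposed to be optimal.

An {\it extension} is a function $\widehat S:\widehat\Gamma\to\mathbb R$ that agrees with $S$ on $\Gamma$. It is {\it monotone} if $X\prec Y$ implies $\widehat S(X)\leq\widehat S(Y)$. The two functions of Lieb and Yngvason are
\begin{align}
S_-(X)&=\sup\{S(Z)\,:\,Z\in\Gamma,\ Z\prec X\},\label{minus}\\
S_+(X)&=\inf\,\{S(Z)\,:\,Z\in\Gamma,\ X\prec Z\}.\label{plus}
\end{align}

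\subsection{Comparability and uniqueness}

In words, the theorem says that uniqueness of the entropy, its ability to predict adiabatic processes, and comparability all amount to the same thing, namely that every state can be brought to equilibrium reversibly. The conditions are numbered as in \cite{LY13}.

\begin{thm}[{\bf Lieb and Yngvason}]
Under the assumptions E1--E3, N1 and N2, each of the following conditions implies all the others.
\begin{itemize}
\item[(i)] $S$ has exactly one monotone extension.
\item[(ii)] $S_-=S_+$ on $\widehat\Gamma$.
\item[(iii)] $S$ has an extension $\widehat S$ for which $\widehat S(X)\leq\widehat S(Y)$ implies $X\prec Y$.
\item[(iv)] Any two states in $\widehat\Gamma$ are comparable.
\item[(v)] Any state in $\widehat\Gamma$ and any state in $\Gamma$ are comparable.
\item[(vi)] For each $X\in\widehat\Gamma$ there is a $Z\in\Gamma$ with $X\sima Z$.
\end{itemize}
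When they hold, $S_-=S_+$ is the only monotone function as in (iii). If $S(\Gamma)$ is open, it is the only function as in (iii), monotone or not.
\end{thm}

\begin{proof}
(i) $\rightarrow$ (ii): The set in \eqref{minus} contains $S(X')$ and, by transitivity and E1, is bounded above by $S(X'')$. It can only grow when $X$ is replaced by a state $Y$ with $X\prec Y$, and for $X\in\Gamma$ its largest element is $S(X)$. Thus $S_-$ is always a monotone extension, and by symmetry so is $S_+$. By (i) they are equal.

\smallskip
(ii) $\rightarrow$ (iii): Take $\widehat S=S_-=S_+$. We must show that $S_+(X)\leq S_-(Y)$ implies $X\prec Y$. If $S$ is constant, then $X\prec X''\prec Y'\prec Y$. Otherwise fix $Z_0,Z_1\in\Gamma$ with $d=S(Z_1)-S(Z_0)>0$. For every $\varepsilon>0$, the definitions of $S_+(X)$ and $S_-(Y)$ provide $A,B\in\Gamma$ with $X\prec A$, $B\prec Y$ and $S(A)\leq S(B)+\varepsilon d$. By consistency and E2,
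\begin{equation}\label{chain}
\boxed{\ (X,\varepsilon Z_0)\prec(A,\varepsilon Z_0)\prec(B,\varepsilon Z_1)\prec(Y,\varepsilon Z_1).\ }
\end{equation}
Stability gives $X\prec Y$.

\smallskip
(iii) $\rightarrow$ (vi): If $\widehat S(X)\leq S(X')$, then $X\prec X'$, so $X\sima X'$. If $\widehat S(X)\geq S(X'')$, then $X''\prec X$, so $X\sima X''$. In the remaining case E3 gives a $Z\in\Gamma$ with $\widehat S(X)=S(Z)$, and then $X\sima Z$.

\smallskip
(vi) $\rightarrow$ (iv): Replace the two states by equivalent equilibrium states and use E1.

\smallskip
(iv) $\rightarrow$ (v): This is a special case.

\smallskip
(v) $\rightarrow$ (i): We have seen that a monotone extension exists. Suppose that two of them, $F$ and $G$, satisfy $F(X)<G(X)$. Both values lie in $[S(X'),S(X'')]$, so E3 gives a $Z\in\Gamma$ with
\begin{equation}\label{gap}
F(X)<S(Z)<G(X).
\end{equation}
The monotonicity of $F$ excludes $Z\prec X$, and that of $G$ excludes $X\prec Z$. This contradicts (v) and closes the cycle.

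\smallskip
Uniqueness in (iii) among monotone functions is part of (i). If $S(\Gamma)$ is open, replace $X'$ by a state of lower entropy and $X''$ by one of higher entropy, so that neither is equivalent to $X$. Then only the last case of (iii) $\rightarrow$ (vi) can occur, and it gives $\widehat S(X)=S(Z)=S_-(X)$, because $X\sima Z$ and $S_-$ is a monotone extension.
\end{proof}

\noindent{\bf Remark.} In \cite{LY13} the uniqueness of the function in (iii) is asserted in a parenthesis. By Remark 2 of Section 2, the last sentence of the theorem proves this assertion for the systems considered there. It does not follow from E3 alone: if (i)--(vi) hold and some $X\notin\Gamma$ is equivalent to an equilibrium state of maximal entropy, then raising the value of $S_-$ at the single point $X$ produces a second function as in (iii).

\subsection{Further properties of the two entropies}

Proposition 1 of \cite{LY13} contains some facts that the theorem turned out not to need. They are of independent interest, and we note that they can be recovered at once, without assuming any of (i)--(vi).
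\medskip

\noindent 1. The argument leading to \eqref{chain} uses neither (ii) nor E3. Hence in general
\begin{equation}\label{suff}
S_+(X)\leq S_-(Y)\quad\text{implies}\quad X\prec Y.
\end{equation}

\noindent 2. A monotone extension $F$ satisfies $S(X')\leq F(X)\leq S(X'')$ for all choices in N2. Therefore $S_-\leq F\leq S_+$, and in particular $S_-\leq S_+$.
\medskip

\noindent 3. Since $S(X')\leq S_-(X)\leq S(X'')$, there is by E3 a $Z\in\Gamma$ with $S_+(Z)=S(Z)=S_-(X)$. By \eqref{suff} we have $Z\prec X$, so the supremum \eqref{minus} is attained. The infimum \eqref{plus} is treated symmetrically. In \cite{LY13} the order is the opposite one: \eqref{suff} is deduced from attainment.
\medskip

\noindent 4. Define $S_\pm$ on pairs of states by means of the additive entropy on $\Gamma\times\Gamma$. Consistency gives $(X',Y')\prec(X,Y)\prec(X'',Y'')$, and optimizing over the choices in N2 yields
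\[
S_-(X)+S_-(Y)\leq S_-(X,Y)\leq S_+(X,Y)\leq S_+(X)+S_+(Y),
\]
where the middle inequality is item 2 for the compound system.

\subsection{Two toy examples}

The first example shows that attainment is not concealed somewhere in the proof. Start from an ordinary equilibrium system whose entropy $\sigma$ takes all real values. Call its state space $\widehat\Gamma$, let $\Gamma$ consist of the states with {\it rational} $\sigma$, and let $S$ be the restriction of $\sigma$ to $\Gamma$. All assumptions hold except E3. We have $S_-=S_+=\sigma$, but where $\sigma$ is irrational neither extremum is attained, and (vi) fails. Thus E3 cannot be omitted from the theorem.

Our proof that (i)--(v) are equivalent nevertheless applies to this example, and indeed whenever $S(\Gamma)$ is merely a {\it dense} subset of an interval. The steps (i) $\rightarrow$ (ii) $\rightarrow$ (iii) do not use E3, the steps (iii) $\rightarrow$ (iv) $\rightarrow$ (v) are immediate, and density suffices for \eqref{gap}.

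The second example shows that the one use of stability cannot be avoided. Let $\Gamma$ be an ordinary equilibrium system with $S(\Gamma)=\mathbb R$. Form $\widehat\Gamma$ by adding a marked copy $Z^*$ of each $Z\in\Gamma$, and assign to it the value $S(Z)$. Order states, including compound states of the same matter content, by their total value, and break ties by the number of marked components. This relation is reflexive, transitive and consistent, and E1--E3 and N2 hold. Any two states in $\widehat\Gamma$ are comparable, but no $Z^*$ is equivalent to an equilibrium state. Without stability, therefore, (iv) does not imply (vi).

\section{Summary and Conclusions}

\noindent 1. The six conditions of Lieb and Yngvason are linked by one cycle of six implications, each proved directly from the assumptions. This replaces a preparatory proposition followed by eight implications.
\medskip

\noindent 2. Composition, scaling and stability enter only through the chain \eqref{chain}. It takes the place of both constructions of optimal equilibrium states.
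\medskip

\noindent 3. The criterion \eqref{suff} needs no assumption on the range of the entropy, and the equivalence of (i)--(v) needs only a range that is dense in an interval. Connectedness is required only in order to include (vi).

\end{document}
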